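\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lam}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nr}[1]{\langle #1\rangle}

\begin{document}
\title{Asymptotics of plane Welschinger invariants\\
with up to two thirds of the points imaginary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_{d,m}$ be the Welschinger invariant of the projective plane in degree
$d$ with $m$ pairs of imaginary points. Itenberg, Kharlamov and Shustin proved
that for $m\le3$ it is logarithmically equivalent to the Gromov--Witten
invariant. We find the asymptotics of $W_{d,m}$ up to a factor $1+o(1)$,
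uniformly for $0\le m\le d$. It follows that the logarithmic equivalence holds
if and only if $m=o(d)$, and that in large degree the invariants are positive
and decreasing in $m$ for $m\le d$. For $m<d/2$ we prove positivity in every
degree.
\end{abstract}

\section{Introduction}

This note concerns the following question: {\it how many real rational plane
curves must pass through a real configuration when a large share of its points
is imaginary?} Take a generic configuration of $3d-1$ points in $\mathbb P^2$
made of $m$ complex conjugate pairs and $k=3d-1-2m$ real points. It lies on
$N_d$ complex rational curves of degree $d$. Count the real ones with the sign
$+1$ or $-1$ according as the number of solitary nodes is even or odd. By
Welschinger's theorem \cite{W}, the result $W_{d,m}$ depends only on $d$ and
$m$, so that $|W_{d,m}|$ is a lower bound for the number of real curves.

One has $\log N_d=3d\log d+O(d)$, see \cite{DI}, and complete expansions of
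$N_d$ are now known, see \cite{GTX}. Itenberg, Kharlamov and Shustin \cite{IKS}
proved that
$$\log W_{d,m}=\log N_d+O(d)\qquad\text{for } m\le3,$$
together with analogous statements for the other toric Del Pezzo surfaces. They
conjectured that $W_{d,m}$ is non-increasing in $m$, non-negative, and positive
for $k\ge2$. The purely real case $m=0$ has since been extended to almost all
real Del Pezzo surfaces of degree at least $2$, see \cite{IKS2}.

Imaginary points cause a difficulty of a different kind. On
$\mathbb P^1\times\mathbb P^1$ the tropical count has no negative terms, and
\cite{IKS} contains a lower bound for all $m$. For the plane, both the tropical
formulas \cite{ABL} and Solomon's recursions \cite{CZ} contain terms of opposite
signs. The negative terms can prevail: $W_{7,10}=-14336$ (see \cite{ABL}), so the
conjecture needs a restriction on $m$. We control these cancellations when at
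most two thirds of the points are imaginary.

\begin{theorem}\label{main}
There are positive real analytic functions $A$ and $B$ on $[0,1]$ such that
$$W_{d,m}=A(m/d)\,B(m/d)^d\,d^{\,3d-m-3}\,(1+o(1)),\qquad d\to\infty,$$
uniformly in $0\le m\le d$.
\end{theorem}

The functions $A$ and $B$ are given in (\ref{AB}). The theorem determines the
exact range of validity of the logarithmic equivalence in the plane.

\begin{corollary}\label{cor}
{\rm(i)} For large $d$ one has $W_{d,0}>W_{d,1}>\dots>W_{d,d}>0$, and
$$\log W_{d,m}=\log N_d-m\log d+O(d)\qquad\text{uniformly in }0\le m\le d.$$
{\rm(ii)} Let $m=m(d)$ be any sequence with $0\le 2m\le 3d-1$. Then
$\log|W_{d,m}|\sim\log N_d$ if and only if $m=o(d)$, and
$\log|W_{d,m}|=\log N_d+O(d)$ if and only if $m=O(d/\log d)$.
\end{corollary}

In a smaller range, positivity holds with no condition on the degree.

\begin{theorem}\label{all}
$W_{d,m}>0$ for all $d\ge1$ and $0\le m<d/2$.
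\end{theorem}

For $m>d$ we obtain only an upper bound. We do not determine the proportion of
imaginary points at which positivity is lost, and we treat no surface other
than the plane.

We start from Solomon's relations (see \cite{HS}), proved by X.~Chen \cite{Ch}.
It is pointed out in \cite{IKS2} that their signs are an obstacle to using them
for positivity and asymptotics. We turn them into a recursion in the number of
real points whose coefficients are all non-negative. The cancellations are then
confined to twelve functions of one variable, which we estimate directly.

The first step is to use a derivative of the generating function as the
independent variable. This idea comes from Dubrovin's construction of a
superpotential as the inverse of a period \cite[Appendix I]{Du}, which Almeida
\cite{Al} related to the open WDVV equations. The first integral in Lemma
\ref{linear} is an instance of the invariant pairing of periods. The last step
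is the singularity analysis of \cite{FS}, which is applied to $N_d$ in
\cite{GTX}.

Section \ref{asym} contains the proofs of Theorem \ref{main} and Corollary
\ref{cor}. Both are derived from a bound, Theorem \ref{key}, which is proved in
\ref{proofkey}. Theorem \ref{all} is proved in Section \ref{pos}.

\section{Asymptotics for data containing imaginary points}\label{asym}

\subsection{Notations}

Consider the elements of $\mathbb Q[s,t][[z]]$
$$\Om=\sum_{d\ge1}\ \sum_{k+2m=3d-1}W_{d,m}\,z^d\frac{s^k}{k!}\frac{t^m}{m!},
\qquad \Phi=\sum_{d\ge1}N_d\,z^{2d}\frac{(-2t)^{3d-1}}{(3d-1)!}.$$
A prime denotes $\partial_s$, a subscript $t$ denotes $\partial_t$, and
$\theta=z\partial_z$. Put
$$\lam=\Om',\qquad a=\theta\Om,\qquad b=\Om_t,$$
$$p=\tfrac14\theta^2\Phi,\qquad q=\tfrac12\theta\Phi_t,\qquad
r=\tfrac34\Phi_{tt},\qquad \phi_j=\tfrac18\theta^{3-j}\partial_t^j\Phi .$$
Comparing exponents, one gets
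\begin{equation}\label{hom}
3a=\Om+s\lam+2tb,\qquad p=3\phi_0-2t\phi_1,\quad q=3\phi_1-2t\phi_2,\quad
r=3\phi_2-2t\phi_3 .
\end{equation}
A dot denotes $(\lam')^{-1}\partial_s$, the derivative with respect to $\lam$.

Apart from $N_1=1$ and $W_{1,m}=W_{2,m}=1$, we use two facts about the
invariants. The first is Kontsevich's recursion \cite{KM}, which reads
$\phi_3=\phi_0\phi_2-\phi_1^2$. The second is the pair of Solomon's recursions,
proved in \cite{Ch} and written out for the plane in \cite[Section 3]{CZ}. In
terms of generating functions they read
\begin{align}
b'&=a'^2-\lam'\,\theta a+\phi_0a'+\phi_1,\label{S1}\\
b_t&=(a'+\phi_0)\,a_t-(b'+\phi_1)\,\theta a.\label{S2}
\end{align}

\subsection{Differential equations}

Put $\bX=(s,a,b)$, $\bY=(3b,a,-s)$, and
$$M=\begin{pmatrix}r&q&2\lam\\ q&2\lam+p&-3\\ 2\lam&-3&2t\end{pmatrix}.$$

\begin{lemma}\label{linear}
One has $M\dot\bX=\bY$ and $\bY\cdot\dot\bX=3$.
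\end{lemma}

\begin{proof}
Equating $\partial_t$ of (\ref{S1}) with $\partial_s$ of (\ref{S2}), we get
$\theta(a'b'-\lam'a_t+\phi_1a'+\phi_2)=0$. The series in brackets is divisible
by $z$, so it vanishes. This is the second of the relations
\begin{equation}\label{three}
\begin{aligned}
\lam'\,\theta a&=a'^2+\phi_0a'+\phi_1-b',\\
\lam'a_t&=a'b'+\phi_1a'+\phi_2,\\
\lam'b_t&=b'^2+\phi_2a'+\phi_3 .
\end{aligned}
\end{equation}
The first one is (\ref{S1}). The third follows on substituting the first two
into (\ref{S2}) and using Kontsevich's recursion. Next, (\ref{hom}) gives
$$3a_t-2tb_t=sb'+3b,\qquad 3\theta a-2ta_t=sa'+a,\qquad 3a'-2tb'=s\lam'+2\lam .$$
The last identity is the third row of $M\dot\bX=\bY$. Multiplying the other two
by $\lam'$ and using (\ref{three}), we obtain the first two rows:
\begin{equation}\label{rows}
3b\lam'=r+qa'+2\lam b',\qquad a\lam'=q+(2\lam+p)a'-3b'.
\end{equation}

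Let $c=\bY\cdot\dot\bX$. Since $M$ is symmetric,
$\partial c=2\dot\bX\cdot\partial\bY-\dot\bX\cdot(\partial M)\dot\bX$ for any
derivation $\partial$. For the dot, both terms equal $4\dot s\dot b+2\dot a^2$,
so $c'=0$. Now take $\partial=\theta-\dot a\,\partial_s$. Then
$\partial\lam=0$, $\partial(p,q,r)=(2\phi_0,4\phi_1,6\phi_2)$, and by
(\ref{three})
$$\partial s=-\dot a,\qquad \partial a=\phi_0\dot a+\phi_1\dot s-\dot b,\qquad
\partial b=\phi_1\dot a+\phi_2\dot s .$$
Both terms equal $6\phi_2\dot s^2+8\phi_1\dot s\dot a+2\phi_0\dot a^2$. Hence
$\theta c=0$, and $\Om=z(s^2/2+t)+O(z^2)$ gives $c=3$.
\end{proof}

Introduce
\begin{align*}
P&=-\det M=8\lam^3+4p\lam^2+(12q-4tr)\lam+9r+2t(q^2-pr),\\
D&=27+(s^2-6t)(2\lam+p)-6sa+2ta^2,\qquad \Delta=D|_{s=0},\\
E&=3q^2+(9b^2-3r)(2\lam+p)-6qab+ra^2 .
\end{align*}

\begin{lemma}\label{second}
The following identities hold:
\begin{gather}
D\lam'^2=P,\qquad Db'^2=E,\label{sq}\\
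D=\Delta-2s\Om-16t\int_0^sb\,ds+ps^2,\label{Dint}\\
D\lam''+\tfrac12D'\lam'=12\lam^2+4p\lam+6q-2tr,\label{odeA}\\
Db''+\tfrac12D'b'=(24\lam+9p-2tq)\,b-q(\Om+s\lam)+rs.\label{odeB}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lagrange's identity for the bilinear form $M^{-1}$ to $\bY$ and a basis
vector $\mathbf e_i$. By Lemma \ref{linear} it takes the form
$$P\,\dot\bX_i^2=-3\operatorname{adj}(M)_{ii}
+(\mathbf e_i\times\bY)\cdot M(\mathbf e_i\times\bY).$$
For $i=1,3$ this is $P\dot s^2=D$ and $P\dot b^2=E$, which gives (\ref{sq}).
From $3a'=s\lam'+2\lam+2tb'$ and
\begin{equation}\label{first}
aa'=3\lam'-3b+sb',
\end{equation}
which is the relation $\bY\cdot\dot\bX=3$, we get $D'=2ps-6a-12tb$. Together
with (\ref{hom}) this proves (\ref{Dint}). By (\ref{rows}) and (\ref{first}),
$$(9b^2-3r)\lam'+(ra-3qb)a'=(6\lam b+rs)b',$$
and therefore $E'=2b'\big((24\lam+9p)b-3qa+rs\big)$. It remains to differentiate
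(\ref{sq}).
\end{proof}

\subsection{Key bound}

From now on $z=1$. We denote by $\Om_n,\lam_n,a_n,b_n$ the coefficients of $s^n$
in $\Om,\lam,a,b$. They are power series in $t$, and
\begin{equation}\label{coef}
W_{d,m}=n!\,m!\,[t^m]\lam_n,\qquad n=3d-2-2m .
\end{equation}
By (\ref{Dint}), $D=\Delta-\sum_{i\ge1}\delta_is^i$, where
$$\delta_1=2\Om_0+16tb_0,\qquad \delta_2=2\lam_0+8tb_1-p,\qquad
\delta_i=\frac{2\lam_{i-2}}{i-1}+\frac{16\,t\,b_{i-1}}{i}\quad(i\ge3).$$
For $t\in\mathbb C$ put $\nu=|t|^3-\re t^3$.

\begin{theorem}\label{key}
The series $p,q,r,\Delta,\Om_n,b_n,\delta_i$ and $\dot P(\lam_0)$ converge in a
common neighborhood of the disc $|t|\le0.7$, on which $\Delta\ne0$. They are
non-negative on the segment $[0,0.7]$, and $\lam_1,b_0$ are positive there.
Moreover,
$$|\lam_n(t)|\le2\,e^{-n\nu/100}\,\lam_n(|t|)\qquad\text{for } n\ge1,\ |t|\le0.7 .$$
\end{theorem}

\subsection{Main corollaries}

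Equations (\ref{odeA}), (\ref{odeB}) and $\Om'=\lam$ form a system of ordinary
differential equations in $s$, regular wherever $D\ne0$. By Theorem \ref{key},
$\Om$ is therefore holomorphic near $\{s=0,\ |t|\le0.7\}$.

\begin{lemma}\label{fold}
Let $0\le t\le0.7$. As functions of $\lam$, the components of $\bX$ extend
analytically along $[\lam_0,\infty)$. The derivative $\dot s$ has a first zero
$\lam_*$ on this ray, and $\ddot s(\lam_*)<0$. The series $\lam$ and $b$ converge
absolutely for $|s|\le\sigma$, where $\sigma=s(\lam_*)$. They extend
holomorphically across every point of the circle $|s|=\sigma$, except $s=\sigma$
if $t>0$, and except the three roots of $s^3=\sigma^3$ if $t=0$. Apart from
these points, $D\neq0$ on the closed disc.
\end{lemma}

\begin{proof}
We have $P(\lam_0)=\Delta\lam_1^2>0$ and $\dot P(\lam_0)\ge0$, and $P$ is convex
for $\lam\ge0$. So $P>0$ on the ray, and the linear system $M\dot\bX=\bY$ has no
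singular point there. Put $\lam_*=\infty$ if $\dot s$ has no zero. In any case
$\lam$ and $b$ are analytic functions of $s\in[0,\sigma)$, where
$\sigma=s(\lam_*-0)$. By Pringsheim's theorem their series converge for
$|s|<\sigma$. In particular, $s,a,b$ increase on $[\lam_0,\lam_*)$. As
$D=P\dot s^2>0$ there, $\delta_3\sigma^3\le\Delta$, and $\sigma$ is finite.

Suppose $\lam_*=\infty$. By (\ref{rows}), $2\lam\dot b\le3b$, so
$b=O(\lam^{3/2})$. By (\ref{first}), $a\dot a\le3+\sigma\dot b$, so
$a^2=O(\lam^{3/2})$. This contradicts $3a\ge s\lam$. Thus $\lam_*$ is finite, the
series converge at $s=\sigma$, and $D(\sigma)=0$. Differentiating $P\dot s^2=D$,
we get at $\lam_*$
$$2P\ddot s=D'(\sigma)=-\sum i\delta_i\sigma^{i-1}<0 .$$

Finally, $\Delta=\sum\delta_i\sigma^i$, where $\delta_3>0$, and $\delta_1>0$ if
$t>0$. Hence $D$ vanishes in the closed disc only at the listed points. Along a
radius ending at any other point, $\Om,\lam,b$ have limits, $D$ stays away from
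$0$, and $\lam',b'$ are bounded by (\ref{sq}). So the solution of our regular
system continues past that point.
\end{proof}

The zero $\lam_*$ is simple. Therefore
$$\sigma(t),\qquad \beta(t)=\dot b(\lam_*),\qquad \kappa(t)=-\ddot s(\lam_*)$$
are holomorphic near $[0,0.7]$. At fixed $\lam$ we have
$s_t=-\lam_t/\lam'=-\dot b$, whence $\sigma_t=-\beta$. Put
$$\gamma(t)=-t\sigma_t/\sigma=t\beta/\sigma .$$

\begin{lemma}\label{darboux}
In a complex neighborhood of any $t_*\in[0,0.7]$ there are holomorphic functions
$$\Lambda_n(t)=\sqrt{\frac{\sigma}{2\pi\kappa}}\;n^{-3/2}\,\sigma^{-n}\,(1+O(1/n)),$$
with a uniform error term, such that $\lam_n=\Lambda_n$ if $t_*>0$, and
$\lam_n(t)=\sum_{\zeta^3=1}\zeta^{n-1}\Lambda_n(\zeta^2t)$ if $t_*=0$.
\end{lemma}

\begin{proof}
Let $t_*>0$. Inverting $s(\lam,t)$, we see that near $(\sigma(t_*),t_*)$ the
function $\lam$ is holomorphic in $t$ and $\sqrt{\sigma-s}$, with
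$\lam=\lam_*-\sqrt{2(\sigma-s)/\kappa}+\cdots$. Remove a small disc around
$\sigma(t_*)$ from $\{|s|\le\sigma(t_*)\}$. By Lemma \ref{fold} and the
holomorphic dependence of solutions on parameters, $\lam$ is holomorphic on a
fixed neighborhood of what remains, for all $t$ close to $t_*$. Thus $\lam$ is
holomorphic in a fixed larger disc, slit radially from $\sigma(t)$. Cauchy's
formula on a contour which goes around the slit gives the claim, uniformly in $t$
(see \cite[Chapter VI]{FS}).

If $t_*=0$ there are three slits, permuted by the symmetry
$\lam(\zeta s,\zeta^2t)=\zeta\lam(s,t)$. Take for $\Lambda_n$ the contribution of
the slit at $\sigma(t)$ plus one third of the exponentially smaller contribution
of the outer circle.
\end{proof}

\begin{lemma}\label{gamma}
One has $\gamma(0)=0$, $\gamma_t>0$ on $[0,0.7]$, and $\gamma(0.7)>1$.
\end{lemma}

\begin{proof}
For $t=0$ we have $q=0$, and (\ref{rows}) gives $2\lam_*\beta=3b>0$. So
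$\gamma_t(0)>0$. For $t>0$ and small real $\varphi$, Theorem \ref{key} and Lemma
\ref{darboux} give
$$\log|\sigma(te^{i\varphi})|-\log\sigma(t)\ge t^3(1-\cos3\varphi)/100 .$$
The left-hand side is $\frac12t\gamma_t\varphi^2+O(\varphi^4)$, so $\gamma_t>0$.
The inequality $\gamma(0.7)>1$ is proved in \ref{slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu=m/d$ and $K=n+2=(3-2\mu)d$. By Lemma \ref{gamma}, the equation
$\gamma(\tau)=m/K=\mu/(3-2\mu)$ defines a real analytic function
$\tau(\mu)\in[0,0.7)$ on $[0,1]$. Below, $\sigma,\beta,\kappa,\gamma,\gamma_t$ are
evaluated at $\tau$. We claim that
\begin{equation}\label{saddle}
[t^m]\lam_n\sim3\sqrt{\frac{\sigma}{2\pi\kappa}}\;n^{-3/2}\sigma^{-n}\,
\frac1{m!}\Big(\frac m{e\tau}\Big)^m\sqrt{\frac{\gamma}{\tau\gamma_t}}\ ,
\end{equation}
where the last two factors equal $1$ if $m=0$. To get uniformity it is enough to
check this along sequences for which $\tau$ has a limit $t_*$ and $m$ is constant
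or tends to infinity. We use Cauchy's formula on the circle $t=\tau e^{i\varphi}$.

If $t_*>0$, the three arcs of length $2\pi/3$ contribute equally. On the arc
$|\varphi|\le\pi/3$, the complement of any neighborhood of $0$ is exponentially
negligible by Theorem \ref{key}. Lemma \ref{darboux} and Laplace's method give
$[t^m]\lam_n\sim3\lam_n(\tau)\tau^{-m}(2\pi K\tau\gamma_t)^{-1/2}$. By Stirling's
formula this is (\ref{saddle}).

If $t_*=0$, then $[t^m]\lam_n=3[t^m]\Lambda_n$, which settles the case $m=0$. For
$m\ge1$ we have $K\gamma_t(0)\tau\sim m$. Since
$\log\sigma(t)=\log\sigma(0)-\gamma_t(0)t+\cdots$ has real coefficients, for large
$d$
$$|\sigma(\tau)/\sigma(\tau e^{i\varphi})|^K\le e^{-m(1-\cos\varphi)/2}
\qquad\text{for all }\varphi .$$
So Laplace's method applies again if $m\to\infty$. If $m$ is constant, then
$e^{-im\varphi}\Lambda_n(\tau e^{i\varphi})/\Lambda_n(\tau)$ tends uniformly to
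$\exp(m(e^{i\varphi}-1)-im\varphi)$, whose mean value is $(m/e)^m/m!$. This proves
(\ref{saddle}).

Insert (\ref{saddle}) into (\ref{coef}), and use $m/\tau=K\beta/\sigma$ and
$n!\sim\sqrt{2\pi}\,K^{-3/2}(K/e)^K$. We obtain the theorem with
\begin{equation}\label{AB}
A(\mu)=\frac3{(3-2\mu)^3}\sqrt{\frac{\sigma^4\beta}{\kappa\,\gamma_t}}\ ,\qquad
B(\mu)=\Big(\frac{3-2\mu}{e\,\sigma}\Big)^{3-\mu}\beta^{\mu}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{main} gives (i), since it implies $W_{d,m+1}/W_{d,m}=O(1/d)$. As $\Om$
is holomorphic near the origin, $|W_{d,m}|\le k!\,m!\,C^d$ for some $C$ and all
$d,m$. Hence $\log|W_{d,m}|\le(3d-m)\log d+O(d)$ for all $m$. Together with (i),
this gives (ii).
\end{proof}

{\small\noindent{\bf Remark.} Relation (\ref{first}) involves no Gromov--Witten
invariants. For $k\ge2$ it says that
$$3W_{d,m}+(k-5)W_{d,m+1}=\sum_{\substack{d_1+d_2=d\\ m_1+m_2=m}}
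\binom{k-2}{3d_1-1-2m_1}\binom m{m_1}d_1d_2\,W_{d_1,m_1}W_{d_2,m_2}.$$
For $d=4$, $m=0$ this reads $3\cdot240+6\cdot144=864+504+216$.\par}

\subsection{Proof of the key bound (Theorem \ref{key})}\label{proofkey}

\subsubsection{A recursion with non-negative coefficients}

Put
\begin{align*}
f_1&=6\lam_0+p, & f_4&=12\lam_0^2+4p\lam_0+6q-2tr,\\
f_2&=24\lam_0+9p-2tq, & f_5&=f_2b_0-q\Om_0,\\
f_3&=12b_1-q, & f_6&=24b_0\lam_1-2q\lam_0+r .
\end{align*}
We call $b_0,b_1,\lam_1,\delta_1,\delta_2,f_1,\dots,f_6$ the eleven {\it initial
functions}. Taking the coefficient of $s^{n-2}$ in (\ref{odeA}) and (\ref{odeB}),
we get, for $w=\lam$ or $w=b$ and $n\ge2$,
\begin{equation}\label{rec}
n(n-1)\,\Delta\,w_n=\sum_{i=1}^{n-1}(n-i)\Big(n-1-\frac i2\Big)\delta_i\,w_{n-i}
+S^w_{n-2},
\end{equation}
where $S^\lam_0=f_4$, $S^b_0=f_5$, $S^b_1=f_2b_1+f_6$, and
\begin{align*}
S^\lam_j&=4f_1\lam_j+12\sum_{i=1}^{j-1}\lam_i\lam_{j-i} &&(j\ge1),\\
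S^b_j&=f_2b_j+24b_0\lam_j+\frac{(j+1)f_3+12(j-1)b_1}{j}\,\lam_{j-1}
+24\sum_{i=2}^{j-1}b_i\lam_{j-i} &&(j\ge2).
\end{align*}
All numerical coefficients here are non-negative. It remains to estimate $\Delta$
and the initial functions.

\subsubsection{The series at $s=0$}

Put $y=t^3$ and $\rho=0.7^3=0.343$. Each series $f(t)$ under consideration is its
lowest monomial times a series $\hat f(y)$ with constant term $1$. The lowest
monomials of $p,q,r,\Om_0,\lam_0,a_0,a_1,b_0,b_1,\lam_1$ are
$2t^2,4t,3,t,t^2/2,t,t^2,1,t,1$. We write $F[n]$ for the coefficient of $y^n$ in
$F$, and put
$$u=b_0,\qquad v=\hat b_1,\qquad g=3\hat p-2\hat q,\qquad h=(\hat\lam_0+v)/2 .$$
The definitions give
$$\hat q[n]=\frac{3n+2}{2n+2}\hat p[n],\qquad \hat r[n]=\frac{3n+1}{n+1}\hat q[n],
\qquad g[n]=\frac{\hat p[n]}{n+1},$$
$$\hat\Om_0[n]=\frac{u[n]}{3n+1},\qquad \hat\lam_0[n]=\frac{2v[n]}{3n+2},\qquad
3\hat a_0=\hat\Om_0+2u,\qquad 3\hat a_1=\hat\lam_0+2v,$$
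and $\Delta=27-y(12\hat p+6\hat\lam_0-2\hat a_0^2)$. The signs of $\hat p[n]$
alternate. Kontsevich's recursion, in the symmetric form of
\cite[Section 3]{CZ}, reads
\begin{equation}\label{E}
\hat p[d-1]=-\frac{2d^2}{3(d-1)(3d-1)}\sum_{\substack{i+j=d\\ i,j\ge1}}
\Big(1-\frac{2(i-j)^2}{ij(3d-2)}\Big)\hat p[i-1]\,\hat p[j-1].
\end{equation}
Setting $s=0$ in (\ref{first}) and (\ref{rows}), and combining the two equations
(\ref{rows}), we find
\begin{align}
\lam_1-u&=\tfrac13y\,\hat a_0\hat a_1,\label{E0}\\
u\lam_1&=\hat r+\tfrac43y\,\hat q\hat a_1+\tfrac13y\,\hat\lam_0v,\label{E1}\\
3v&=4\hat q-\hat r+(u-\hat a_0)\lam_1+\tfrac23y\,(g\hat a_1+\hat\lam_0h).\label{E2}
\end{align}
These equations determine the coefficients one after another. Their rounded
values are as follows.
$$\begin{array}{c|rrrrrrr}
n&1&2&3&4&5&6&7\\ \hline
\hat p[n]&-.5333&.3429&-.2545&.2051&-.1745&.1543&-.1404\\
u[n]&0&.0889&-.0395&.0362&-.0283&.0250&-.0222\\
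v[n]&0&.2032&-.0773&.0882&-.0659&.0615&-.0548\\
\lam_1[n]&.3333&.0889&.0325&.0082&.0043&.0004&.0009\\
-\Delta[n]&16&-6.4&4.165&-3.028&2.429&-2.056&1.813
\end{array}$$
To bound the remaining coefficients, put
$$R=0.45,\qquad \nr F=\sum_{n\ge0}|F[n]|R^n,\qquad T(F)=\sum_{n\ge8}|F[n]|R^{n-8}.$$
If $F^\circ$ denotes the Taylor polynomial of degree $7$, then
\begin{equation}\label{prod}
T(y^jFG)\le T(y^jF^\circ G^\circ)+R^j\big(\nr F\,T(G)+\nr G\,T(F)\big).
\end{equation}

\begin{lemma}\label{tail}
$T(\hat p)\le0.4$, $\ T(\lam_1-u)\le0.5$, $\ T(u)\le3$, $\ T(v)\le1$.
\end{lemma}

\begin{proof}
We prove the bounds for the sums truncated at order $n$, by induction on $n$, in
the order listed. Each step uses only coefficients that are already bounded. The
stated bounds imply
$$\begin{array}{c|cccccccccc}
F&\hat q&\hat r&4\hat q-\hat r&g&\lam_1&\hat a_0&u-\hat a_0&\hat a_1&\hat\lam_0&h\\
\hline
T(F)\le&.6&1.8&.75&.05&3.5&2.1&1&.7&.1&.55
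\end{array}$$
With the table of coefficients they also give $\nr{\hat p}\le1.35$,
$\nr{\hat q}\le1.45$, $\nr g\le1.16$, $\nr{\lam_1}\le1.19$,
$\nr{u-\hat a_0}\le0.02$, and $\nr F\le1.06$ for
$F=u,v,\hat a_0,\hat a_1,\hat\lam_0,h$.

In (\ref{E1}) write $u\lam_1=2u-1+(\lam_1-u)+(u-1)(\lam_1-1)$. The first term on
the right of (\ref{prod}) is computed from the table of coefficients. It is less
than $1$ for $y\hat p^2$, less than $0.5$ for $y\hat q\hat a_1$, and less than
$0.12$ for each of the other products in (\ref{E0})--(\ref{E2}). In (\ref{E}) the
bracket lies in $[0,1]$, and for $d\ge9$ the factor before the sum is less than
$0.26$ in absolute value. Hence
\begin{align*}
T(\hat p)&\le.26\,(1+2R\cdot1.35\cdot.4)<.4,\\
T(\lam_1-u)&\le\tfrac13(.12+R\cdot1.06\cdot2.8)<.5,\\
2T(u)&\le1.8+\tfrac43\big(.5+R(1.45\cdot.7+1.06\cdot.6)\big)
 +\tfrac13(.12+R\cdot1.06\cdot1.1)\\
&\qquad+.5+(.12+.06\cdot3.5+.19\cdot3)<6,\\
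3T(v)&\le.75+(.12+1.19+.02\cdot3.5)\\
&\qquad+\tfrac23\big(.24+R(1.16\cdot.7+1.06\cdot.05+1.06\cdot.65)\big)<3 .
\qedhere
\end{align*}
\end{proof}

In particular, all these series converge for $|y|\le R$.

\begin{lemma}\label{dom}
Let $|t|\le0.7$. Then $\Delta(|t|)>0$ and
$|\Delta(t)|\ge(1+\frac38\nu)\Delta(|t|)$. Every initial function $f$ satisfies
$\hat f\ge0.9$ on $[0,\rho]$ and $|f(t)|\le(1+\frac13\nu)f(|t|)$.
\end{lemma}

\begin{proof}
Write $y=\varrho e^{i\psi}$, so that $\nu=\varrho(1-\cos\psi)$. Put
$\xi=\cos^2(\psi/2)$ and $U_n=(1-\cos n\psi)/(1-\cos\psi)$. Then
$$U_2=4\xi,\qquad U_3=(4\xi-1)^2,\qquad
0\le U_n\le\big(1+(n-1)\sqrt\xi\,\big)^2\le n(1-\xi)+n^2\xi ,$$
by the addition formula for $\sin(n\psi/2)$ and the Cauchy--Schwarz inequality.
For a real series $F$,
\begin{equation}\label{real}
\re F(y)-F(\varrho)=-\nu\sum_{n\ge1}F[n]\,\varrho^{n-1}U_n .
\end{equation}
Put $\|F\|=\sum_{n\ge3}n^2|F[n]|\rho^{n-1}$. The terms with $n\ge8$ contribute at
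most $0.036\,T(F)$.

Regard $\Delta$ as a series in $y$. By (\ref{prod}), $T(\Delta)\le9$. With
$X=\varrho(4\xi-1)$, the first three terms of
$-\sum\Delta[n]\varrho^{n-1}U_n$ give at least
$$16-6.4\varrho-6.4X+4.16X^2\ge13.53-6.4\varrho .$$
The other terms give at least
$-(3.03\cdot16\rho^3+2.06\cdot36\rho^5+0.33)\,\varrho/\rho\ge-7.9\varrho$. The value
of $\Delta$ at $y=\varrho$ lies between $20$ and $27-13\varrho$, and
$13.53-14.3\varrho\ge\frac38(27-13\varrho)$. This proves the first statement.

The initial functions have positive lowest coefficients. Their definitions, the
table of coefficients, Lemma \ref{tail} and (\ref{prod}) give the following data
for $F=\hat f$.
{\small
$$\begin{array}{c|ccccccccccc}
f&b_0&b_1&\lam_1&\delta_1&\delta_2&f_1&f_2&f_3&f_4&f_5&f_6\\ \hline
f/F&1&t&1&18t&7t^2&5t^2&22t^2&8t&18t&18t^2&27\\
F[1]&0&0&.333&0&.152&-.213&-.194&.333&-.056&-.089&0\\
F[2]&.089&.203&.089&.080&.141&.168&.142&.076&.135&.178&.375\\
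T(F)\le&3&1&3.5&3&1.3&.22&.6&1.8&1.6&5.3&7\\
\|F\|\le&.20&.22&.17&.19&.12&.23&.20&.15&.21&.40&.61
\end{array}$$}%
In every column
\begin{equation}\label{crude}
\sum_{n\ge1}|F[n]|\rho^n\le0.15,\qquad
\ell:=|F[1]|+2\rho F[2]+\tfrac13\|F\|\le0.47,\qquad F(\varrho)\ge0.9 .
\end{equation}
So $\re F(y)\ge0.85$ and
$(\im F(y))^2\le\ell^2\varrho^2\sin^2\psi=2\ell^2\varrho\nu\xi$. From
$|F|\le\re F+(\im F)^2/(2\re F)$ and (\ref{real}) we get
\begin{align*}
|F(y)|-F(\varrho)&\le\nu\Big(-F[1]+(1-\xi)\tfrac13\|F\|
+\xi\,\frac\varrho\rho\big(\|F\|-4\rho F[2]+0.41\ell^2\big)\Big)\\
&\le\nu\Big(-F[1]+\max\big\{\tfrac13\|F\|,\ \|F\|-4\rho F[2]+0.41\ell^2\big\}\Big).
\end{align*}
In every column the last expression is at most
$0.3\nu\le\frac13\nu F(\varrho)$.
\end{proof}

\subsubsection{End of the proof}

By the table of coefficients and Lemma \ref{tail}, the series
$\hat p,\hat q,\hat r,\hat\Om_0,\hat\lam_0$ are positive on $[0,\rho]$. Also
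$\dot P(\lam_0)=2f_4$. The statements on convergence and signs now follow from
Lemma \ref{dom} and (\ref{rec}).

Put $G=1+\nu/3$ and $\eta=G/(1+3\nu/8)\le1$. We show by induction that
$$|w_n(t)|\le G\,\eta^{(n-1)/3}\,w_n(|t|)\qquad(w=\lam,b;\ n\ge1).$$
For $n=1$ this is Lemma \ref{dom}. Substitute the expressions for $\delta_i$,
$i\ge3$, into (\ref{rec}). Up to a non-negative constant and a possible factor
$t$, each term on the right is a product of at most two factors. Each factor is
an initial function or one of $\lam_j,b_j$ with $1\le j<n$, and the numbers $j-1$
of the latter factors add up to at least $n-4$. So the modulus of the term at $t$
is at most $G^2\eta^{(n-4)/3}$ times its value at $|t|$. Dividing by
$|\Delta(t)|$ and using Lemma \ref{dom} completes the induction.

Since $\nu\le2\rho$, we have $\eta^{1/3}\le e^{-\nu/100}$ and
$G\eta^{-1/3}\le2$. \qed

\subsection{Proof of the inequality $\gamma(0.7)>1$}\label{slope}

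Let $t=0.7$. The table of coefficients and Lemma \ref{tail} give
$$0.832<p<0.833,\qquad 1.595<tq<1.596,\qquad \Delta<22.14,$$
$$\Om_0<0.7011,\qquad \lam_0<0.247,\qquad \lam_1<1.13,\qquad b_0>1,\qquad b_1>0.7 .$$
By (\ref{rec}), $2\Delta b_2=\frac12\delta_1b_1+f_5$ and $6\Delta b_3\ge f_6$. Since
$\hat f\ge0.9$ for the initial functions, $b_2>0.25$ and $b_3>0.18$.

Evaluate everything at $\lam=\lam_*$, where $s=\sigma$, $\dot s=0$ and
$\dot b=\gamma s/t$. Put $x=1/(1+2\gamma)$. Lemma \ref{linear} gives successively
$$\dot a=\frac s{3x},\qquad sa=9x+\frac{3(1-x)s^2}{2t},\qquad
s^2(2\lam+p)=27x^2+\frac{9(1-x^2)s^2}{2t},$$
and $3b=q\dot a+2\lam\dot b$. Substituting in (\ref{hom}), we obtain
\begin{gather*}
2s\Om=9x(4-x)-J(x)s^2,\qquad
J(x)=\frac{3(1-x)^2(2-x)}{2xt}+\frac{4tq-6p}{9x}-\frac p3,\\
6s\Om-2s^2\lam=54x(2-x)-\Big(3J(x)+\frac{9(1-x^2)}{2t}-p\Big)s^2 .
\end{gather*}
Suppose that $\gamma\le1$, that is, $\frac13\le x\le1$. The function $J$ decreases,
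and $J(\frac13)<4.96$. Hence
$$2s\Om\ge11-5s^2,\qquad 6s\Om-2s^2\lam\ge30-19.8s^2 .$$
On the other hand,
$$6s\Om-2s^2\lam=2\sum(3-n)\Om_ns^{n+1}\le4.21s+0.99s^2+1.13s^3 .$$
It follows that $s>1.07$. Now $D=0$, so (\ref{Dint}) gives
$$\Delta=2s\Om-ps^2+16t\int_0^sb\,ds\ge11+11.2s-1.92s^2+0.93s^3+0.5s^4 .$$
This polynomial increases for $s>0$ and exceeds $22.5$ at $s=1.07$. This
contradicts $\Delta<22.14$. \qed

\section{Positivity in every degree}\label{pos}

Here we prove Theorem \ref{all}. Let $f=c\,t^{e}\hat f(y)$ with $c>0$ and
$\hat f(0)=1$. Write $y\,\partial_y\log\hat f=\sum_{j\ge1}L_jy^j$, and define the
{\it weight} of $f$ by
$$\chi(f)=e+3\Big(L_1\rho-\sum_{j\ge2}\max(-L_j,0)\,\rho^j\Big).$$
The weight of a product is at least the sum of the weights of its factors.

\begin{lemma}\label{weight}
If $n\ge0$ and $e+3n\le\chi(f)$, then $\hat f[n]>0$.
\end{lemma}

\begin{proof}
We show by induction that $\rho\hat f[n]\ge\hat f[n-1]>0$ for such $n\ge1$. The
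induction hypothesis gives $0<\hat f[n-j]\le\rho^{j-1}\hat f[n-1]$ for
$1\le j\le n$. Therefore
$$n\rho\,\hat f[n]=\rho\sum_{j=1}^nL_j\hat f[n-j]\ge
\frac{\chi(f)-e}3\,\hat f[n-1]\ge n\hat f[n-1].$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Call $\sum|F[n]|\rho^n$ the size of $F$. It is submultiplicative. By
(\ref{crude}), for an initial function the size of $\sum L_jy^j$ is at most
$0.47\rho/0.85<0.2$, and so $\chi(f)\ge e-0.6$.

We need better bounds for two functions, and they follow from the table of
coefficients and Lemma \ref{tail}. The size of $y\,\partial_y\lam_1-y\lam_1/3$ is
less than $0.02$, whence
$$\chi(\lam_1)\ge\rho-3\cdot0.02/0.85>1/4 .$$
For $1/\Delta$ one finds $L_1=16/27$, $L_2=-0.1229\ldots$ and $L_3=0.2494\ldots$.
The size of $y\,\partial_y\Delta+(L_1y+L_2y^2+L_3y^3)\Delta$ is less than $0.2$,
and that of $1/\Delta$ is less than $1/20$. Hence
$$\chi(1/\Delta)\ge3(L_1\rho+L_2\rho^2-0.01)>1/2 .$$

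Iterating (\ref{rec}), we write $\lam_n$ and $b_n$, $n\ge1$, as linear combinations
with positive coefficients of products of $t$, $1/\Delta$ and initial functions.
We claim that these products have weight at least $n/4$ for $\lam_n$, and at least
$n/4-1$ for $b_n$. This holds for $n=1$. If it holds for all smaller indices, then
the products in $\delta_i$, $i<n$, have weight at least $(i-2)/4$. Inspecting
(\ref{rec}), we see that every product on its right-hand side has weight at least
$(n-2)/4$ if $w=\lam$, and at least $(n-2)/4-1$ if $w=b$. Division by $\Delta$ adds
at least $1/2$, which proves the claim.

Now let $m<d/2$ and $n=3d-2-2m$. Then $m\le n/4$. By Lemma \ref{weight}, the
coefficient of $t^m$ is non-negative in every product occurring in $\lam_n$. It is
positive if the lowest exponent of the product is the remainder of $m$ modulo $3$.
Such a product exists, because $m\equiv n-1\pmod3$ and the right-hand side of
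(\ref{rec}) contains the terms $\lam_1\lam_{n-3}$ (for $n\ge4$) and
$\delta_1\lam_{n-1}$. By (\ref{coef}), $W_{d,m}>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} Almeida, G.~F.: Open Hurwitz flat F manifolds. arXiv:2503.09258.

\bibitem{ABL} Arroyo, A., Brugall\'e, E., and L\'opez de Medrano, L.: Recursive
formulas for Welschinger invariants of the projective plane. {\it Int. Math. Res.
Not.} (2011), 1107--1134.

\bibitem{Ch} Chen, X.: Steenrod pseudocycles, lifted cobordisms, and Solomon's
relations for Welschinger's invariants. {\it Geom. Funct. Anal.} {\bf 32} (2022);
arXiv:1809.08919.

\bibitem{CZ} Chen, X., and Zinger, A.: WDVV-type relations for Welschinger's
invariants: applications. {\it Kyoto J. Math.} {\bf 61} (2021); arXiv:1809.08938.

\bibitem{DI} Di Francesco, P., and Itzykson, C.: Quantum intersection rings. In:
{\it The moduli space of curves}, Progr. Math. 129, Birkh\"auser, 1995, 81--148.

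\bibitem{Du} Dubrovin, B.: Geometry of 2D topological field theories.
arXiv:hep-th/9407018.

\bibitem{FS} Flajolet, P., and Sedgewick, R.: {\it Analytic combinatorics}.
Cambridge University Press, 2009.

\bibitem{GTX} Guo, S., Tian, G., and Xu, T.: All-genus large-degree asymptotics for
Gromov--Witten invariants of the projective plane. arXiv:2608.18883.

\bibitem{HS} Horev, A., and Solomon, J.: The open Gromov--Witten--Welschinger theory
of blowups of the projective plane. arXiv:1210.4034.

\bibitem{IKS} Itenberg, I., Kharlamov, V., and Shustin, E.: Logarithmic equivalence
of Welschinger and Gromov--Witten invariants. {\it Russian Math. Surveys} {\bf 59}
(2004); arXiv:math/0407188.

\bibitem{IKS2} Itenberg, I., Kharlamov, V., and Shustin, E.: Welschinger invariants
of real del Pezzo surfaces of degree $\ge2$. {\it Internat. J. Math.} {\bf 26}
(2015); arXiv:1312.2921.

\bibitem{KM} Kontsevich, M., and Manin, Yu.: Gromov--Witten classes, quantum
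cohomology and enumerative geometry. {\it Commun. Math. Phys.} {\bf 164} (1994),
525--562.

\bibitem{W} Welschinger, J.-Y.: Invariants of real symplectic 4-manifolds and lower
bounds in real enumerative geometry. {\it Invent. Math.} {\bf 162} (2005), 195--234.

\end{thebibliography}
\end{document}
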